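\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=0.8in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ass}[thm]{Assumption}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\mcL}{\mathcal L}
\newcommand{\mcM}{\mathcal M}
\newcommand{\mcK}{\mathcal K}
\newcommand{\mcE}{\mathcal E}
\newcommand{\mcT}{\mathcal T}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{Optimal Stopping of BSDEs with Constrained Jumps and Double Obstacle PDEs without a No-Free-Loop Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

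\begin{abstract}
We study a parabolic equation with a fixed lower obstacle, an upper obstacle of impulse control type and a non-local driver, together with the associated problem of optimally stopping a backward stochastic differential equation (BSDE) with constrained jumps. We prove that the stopping problem has exactly one solution, which is a viscosity solution of the equation. No condition is imposed on loops of impulses, on the sign of their cost, or on compatibility of the terminal reward with the upper obstacle. This solution is the only viscosity solution if and only if it lies below an explicit function of the obstacles, and it is then continuous. The driver may depend on the solution in the whole space. Impulses may be expansive, subject to a Lyapunov condition whose range of growth exponents is optimal.
\end{abstract}

\section{Introduction}
This paper concerns the equation
\begin{align}\label{pde}
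\begin{cases}
\min\{v-h,\max\{v-\mcM v,-v_t-\mcL v-f(t,x,v(t,x),v(t,\cdot),\sigma^\top\nabla_x v)\}\}=0&\text{on }[0,T)\times\R^d,\\
\min\{v-h,\max\{v-\mcM v,v-\psi\}\}=0&\text{on }\{T\}\times\R^d,
\end{cases}
\end{align}
where $\mcL=a\cdot\nabla_x+\frac12{\rm Tr}(\sigma\sigma^\top D_x^2)$ and $\mcM v(t,x)=\inf_{e\in E}\{v(t,x+\gamma(t,x,e))+\chi(t,x,e)\}$. The second line is the usual relaxation of $v(T,\cdot)=\psi$.

The probabilistic counterpart of \eqref{pde} asks for a function $v$ such that
\begin{align}\label{stop}
v(s,X_s)=\esssup_{\tau\in\mcT_s}Y^\tau_s,\qquad 0\le t\le s<T,\ x\in\R^d.
\end{align}
Here $X=X^{t,x}$ starts from $x$ at time $t$ and solves
\[
dX_r=a(r,X_r)dr+\sigma(r,X_r)dW_r+\int_E\gamma(r,X_{r-},e)\mu(dr,de),
\]
and $Y^\tau$ is the maximal solution on $[s,\tau]$ of
\begin{align}\label{bsde}
\begin{cases}
Y_r=\Psi_\tau+\int_r^\tau g(u,X_u,Y_u,Z_u)du-\int_r^\tau Z_udW_u-\int_r^\tau\!\int_EV_u(e)\mu(du,de)-(K_\tau-K_r),\\
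V_r(e)\ge-\chi(r,X_{r-},e),\quad d\mathbb P\otimes dr\otimes\lambda(de)\text{-a.e.}
\end{cases}
\end{align}
The reward is $\Psi_r=h(r,X_r)$ for $r<T$ and $\Psi_T=\psi(X_T)$. The driver $g(r,x,y,z)=f(r,x,y,v(r,\cdot),z)$ involves the unknown $v$.

Perninge \cite[Theorem 4.5 and Corollary 4.6]{P} proved that the two problems have the same unique continuous solution of polynomial growth. His structural hypotheses are the following.
\begin{enumerate}[(P1)]
\item $\chi\ge0$, and sequences of impulses that nearly return to their starting point have a cost bounded away from zero (the no-free-$\eps$-loop condition).
\item $\psi\le\mcM\psi$ at time $T$.
\item $\gamma$ is Lipschitz in $x$, and $|x+\gamma|\le|x|\vee K_\Gamma$ for a constant $K_\Gamma$.
\item $f$ depends on $v(t,\cdot)$ only through its values in the ball of radius $|x|\vee K_\Gamma$, and is continuous in $(t,x)$ uniformly in $z$.
\end{enumerate}
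We drop (P1) and (P2), replace (P3) by a weaker Lyapunov condition, and replace (P4) by continuity and a Lipschitz condition in a weighted norm on all of $\R^d$. Our main result, Theorem~\ref{main}, has two parts.
\begin{itemize}
\item The stopping problem always has exactly one solution $v$, and $v$ is a viscosity solution of \eqref{pde}. It can be discontinuous, in which case the non-local term is read through its semicontinuous relaxations (Section~\ref{visc}).
\item There is no other viscosity solution \emph{if and only if} $v\le h_\infty$, where
\begin{align}\label{hinf}
h_\infty(t,x):=\inf_{(e_j)\in E^{\mathbb N}}\ \sup_{n\ge0}\Big\{\sum_{j<n}\chi(t,x_j,e_j)+h(t,x_n)\Big\},\qquad x_0=x,\quad x_{j+1}=x_j+\gamma(t,x_j,e_j).
\end{align}
In that case $v$ is continuous.
\end{itemize}
When $\chi\ge0$, uniqueness therefore holds for all $f$ and $\psi$ exactly when there is no infinite sequence of costless impulses (Corollary~\ref{cor}). Example~\ref{sharp} shows that (P3) cannot simply be deleted, and that our substitute for it fails at the first excluded growth exponent.

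\medskip
\textbf{Related literature} Kharroubi, Ma, Pham and Zhang \cite{KMPZ} connected BSDEs with constrained jumps to quasi-variational inequalities, using penalization and the monotone limit theorem of Peng \cite{Peng}. Optimal stopping of such BSDEs was introduced in \cite{Pgame}, and Proposition~\ref{rep} adapts the representation found there. From \cite{P} we take the scheme of penalization followed by a fixed point, and the idea of following impulses through the contact set in the comparison proof. Earlier forms of these ideas appear in \cite{HM13,HM16,Pqvi}. Of the later work, \cite{Pdouble} treats a lower obstacle that also depends on $v$, with a local driver, non-expansive impulses and a no-free-loop condition. The paper \cite{Ppath} treats path-dependent games with continuous controls. Neither contains our results, and we do not cover their settings.

For an elliptic switching system with two modes, Aleksanyan \cite{Al} showed that free loops can destroy uniqueness and characterized the minimal solution. We know of no earlier exact criterion for \eqref{pde}. The set $\{h_\infty<\infty\}$ is loosely analogous to the Aubry set of weak KAM theory \cite{FS}. We also use Perron's method \cite{Ishii}, the truncation argument of Boccardo and Murat \cite{BM}, and changes of unknown that create a quadratic gradient term, as in \cite{Kob}. The particular change of unknown in Proposition~\ref{comp} is what lets the cost of an impulse compensate for its expansion.

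\medskip
\textbf{Outline} Section~\ref{prel} contains the assumptions, the definitions and the penalized problems. Section~\ref{loc} treats local drivers that are only upper semicontinuous. Section~\ref{gen} proves the main theorem and gives examples. The comparison principle is proved in the appendix, independently of the rest.

\section{Preliminaries}\label{prel}
\subsection{Notation}
Let $W$ be a $d$-dimensional Brownian motion and $\mu$ an independent Poisson random measure on $[0,T]\times E$ with intensity $dt\,\lambda(de)$. We use their augmented filtration, and $\mcT_s$ is the set of stopping times with values in $[s,T]$. In a solution of a BSDE, $Y$ is adapted and c\`adl\`ag with $\sup|Y|\in L^2$, and $Z,V$ are predictable and square integrable. The process $K$ is predictable, c\`adl\`ag, non-decreasing and square integrable, and starts from $0$. We put $Y^\tau_s=-\infty$ if \eqref{bsde} has no solution, as can happen when loops have negative cost.
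\begin{itemize}
\item $Q=[0,T]\times\R^d$, $Q_0=[0,T)\times\R^d$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The upper and lower semicontinuous (u.s.c.\ and l.s.c.) envelopes $v^*,v_*$ are taken in $Q$.
\item For $p=(t,x)$ we write $p^e=(t,x+\gamma(p,e))$. A \emph{chain} from $p$ is a sequence $(e_j)\in E^{\mathbb N}$, with positions $p_0=p$, $p_{j+1}=p_j^{e_j}$ and costs $c_n=\sum_{j<n}\chi(p_j,e_j)$. It is \emph{free} if every $c_n$ is zero.
\item With the weight $\omega$ defined below, $\|v\|=\sup|v|/\omega$ for functions on $Q$ or $\R^d$, and $\|v\|_\beta=\sup_Qe^{\beta t}|v|/\omega$. We let $\Pi$ be the space of all $v:Q\to\R$ with $\|v\|<\infty$, and $\Pi_c$ its subspace of continuous functions.
\end{itemize}

\subsection{Assumptions}
The following conditions are in force throughout.
\begin{ass}\label{ass}
\begin{enumerate}[i)]
\item $E$ is a compact metric space and $\lambda$ is finite with full support.
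\item $a,\sigma,\gamma,\chi$ are continuous, $a$ and $\sigma$ are Lipschitz in $x$ uniformly in $t$, $|\gamma|\le C\langle x\rangle$, and the real-valued function $\chi$ has polynomial growth.
\item There are constants $\kappa,c_\Lambda\ge0$ and a $C^2$ function $\Lambda:\R^d\to[1,\infty)$ of polynomial growth, tending to $\infty$ at infinity, such that $\mcL\Lambda\le c_\Lambda\Lambda$, $|\sigma^\top\nabla\Lambda|\le c_\Lambda\Lambda$ and
\begin{align}\label{lyap}
\Lambda(x+\gamma(t,x,e))\le\Lambda(x)+\kappa\chi(t,x,e).
\end{align}
We fix $\alpha\in[0,1)$ and put $\omega=\Lambda^\alpha$.
\item $h$ and $\psi$ are continuous, $\|h\|+\|\psi\|<\infty$ and $h(T,\cdot)\le\psi$.
\item For some $k>0$ and all $\xi,\xi'\in C(\R^d)$ of finite norm,
\[
|f(t,x,y,\xi,z)-f(t,x,y',\xi',z')|\le k\big(|y-y'|+\omega(x)\|\xi-\xi'\|+|z-z'|\big).
\]
For $\varphi\in\Pi_c$ the function $f[\varphi](t,x,y,z):=f(t,x,y,\varphi(t,\cdot),z)$ is continuous, and $|f[0](t,x,0,0)|\le C\omega(x)$.
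\end{enumerate}
\end{ass}
Under ii), $\sup|X|$ has moments of all orders. The inequality $h(T,\cdot)\le\psi$ is only a normalization, since \eqref{pde} is unchanged when $\psi$ is replaced by $\psi\vee h(T,\cdot)$.

\begin{rem}\label{cover}
Under (P3) we may take $\kappa=0$, $\alpha=1/2$ and $\Lambda=1+((|x|-K_\Gamma)^+)^q$ for any $q>2$. For large $q$, the hypotheses of \cite{P} then imply Assumption~\ref{ass}. So do those of its local version, \cite[Theorem 3.2]{P}. With this weight we also allow terms excluded by (P4). Examples are $\xi(2x)$, $\sup_{|x'-x|\le1}\xi(x')$, convolution with a signed measure having all moments, and $b(x)\cdot z$ with $b$ bounded and continuous.

Expansive impulses are covered, for instance, when $\chi\ge\delta|\gamma|$ (take $\Lambda=\langle x\rangle$) or $\chi\ge\delta$ (take $\Lambda=1+\log\langle x\rangle$), where $\delta>0$.
\end{rem}

\subsection{Viscosity solutions}\label{visc}
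A \emph{local driver} is a function $g:Q\times\R\times\R^d\to\R$ such that $|g(p,y,z)-g(p,y',z')|\le k(|y-y'|+|z-z'|)$ and $\|g\|:=\|g(\cdot,0,0)\|<\infty$. Its envelopes are taken in the variable $p$. Put
\[
F_g[\varphi]=-\varphi_t-\mcL\varphi-g(\cdot,\varphi,\sigma^\top\nabla_x\varphi).
\]
We say that $F_g[u]\le c$ (resp.\ $\ge c$) at $p\in Q_0$ if this holds at $p$ for every $C^{1,2}$ function that touches $u$ from above (resp.\ below) at $p$, locally in $Q$.

\begin{defn}\label{def}
A \emph{$g$-subsolution} is a u.s.c.\ function $u\in\Pi$ such that $u\le h\vee\mcM u$ on $Q$, $u(T,\cdot)\le\psi$, and $F_g[u]\le0$ on $Q_0\cap\{u>h\}$.

A \emph{$g$-supersolution} is an l.s.c.\ function $w\in\Pi$ such that $w\ge h$ and, wherever $w<\mcM w$, we have $F_g[w]\ge0$ if $t<T$ and $w\ge\psi$ if $t=T$.
\end{defn}
The operator $\mcM$ preserves both kinds of semicontinuity, and its infimum is attained for l.s.c.\ functions. Every $p$ is a limit of points $p_j$ at which $u$ has a test function and $u(p_j)\to u(p)$. It therefore suffices to check the obstacle inequalities at points with test functions, and Definition~\ref{def} is the usual one.

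Since $f$ is given only on continuous functions, we relax it. An interval $I=\{\varphi\in\Pi_c:\varphi_1\le\varphi\le\varphi_2\}$, with $\varphi_1,\varphi_2\in\Pi_c$, \emph{encloses} $v\in\Pi$ if $\varphi_1\le v\le\varphi_2$ on $Q_0$. With $I$ ranging over these intervals, set
\[
\overline f[v]=\inf_I\Big(\sup_{\varphi\in I}f[\varphi]\Big)^*,\qquad \underline f[v]=\sup_I\Big(\inf_{\varphi\in I}f[\varphi]\Big)_*.
\]
\begin{lem}\label{relax}
$\overline f[v]$ and $\underline f[v]$ are local drivers, u.s.c.\ and l.s.c.\ respectively, and $\underline f[v]\le\overline f[v]$. Both equal $f[v]$ if $v\in\Pi_c$. If $m$ is continuous and $|v-v'|\le m(t)\omega$, then $|\overline f[v]-\overline f[v']|\le km\omega$, and likewise for $\underline f$.
\end{lem}
\begin{proof}
Two intervals enclosing $v$ have a common element, so $\underline f[v]\le\overline f[v]$. A continuous $v$ belongs to each such interval and forms one by itself, which gives the second claim. If $I$ encloses $v$, then the interval with endpoints $\varphi_1-m\omega$ and $\varphi_2+m\omega$ encloses $v'$. Each $\varphi$ in the latter is within $m\omega$ of $(\varphi\vee\varphi_1)\wedge\varphi_2\in I$. This proves the estimate, and the case $v'=0$ gives the growth bound. Infima and suprema preserve the stated semicontinuity and the Lipschitz constant.
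\end{proof}

\begin{defn}
A function $v\in\Pi$ is a \emph{viscosity solution} of \eqref{pde} if $v^*$ is an $\overline f[v]$-subsolution and $v_*$ is an $\underline f[v]$-supersolution. It \emph{solves the stopping problem} if \eqref{stop} holds with $g=\overline f[v]$ in \eqref{bsde}.
\end{defn}
The relaxation has no effect if $v$ is continuous or if $f$ does not depend on $\xi$.

The terminal value will be $\hat\psi:=\inf_n\psi_n$, where $\psi_0=\psi$ and $\psi_{n+1}=h\vee(\psi\wedge\mcM\psi_n)$ at time $T$. The $\psi_n$ are continuous and decrease, and $\mcM$ commutes with decreasing limits. Hence $\hat\psi$ is u.s.c.\ and $h\le\hat\psi\le\psi\wedge(h\vee\mcM\hat\psi)$. By induction,
\begin{align}\label{face}
\xi\le\psi\ \text{ and }\ \xi\le h\vee\mcM\xi\ \text{ at time }T\quad\Longrightarrow\quad\xi\le\hat\psi.
\end{align}
In particular $\hat\psi=\psi$ under (P2).

Since $E^{\mathbb N}$ is compact, $h_\infty:Q\to(-\infty,\infty]$ is l.s.c.\ and the infimum in \eqref{hinf} is attained. Separating the first impulse gives $h_\infty=h\vee\mcM h_\infty$.

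\subsection{Reflected BSDEs with jumps and obstacle problems}
Let $g$ be a u.s.c.\ local driver with $|g(\cdot,0,0)|\le\ell(t)\omega$, where $\ell$ is continuous. There are continuous local drivers $g_n\downarrow g$ with the same bound. Indeed, take a dense sequence $(y_i,z_i)$ starting with $(0,0)$ and continuous functions $g_{i,n}\downarrow g(\cdot,y_i,z_i)$ with $g_{1,n}\le\ell\omega$, and put
\[
g_n=\min_{i\le n}\{g_{i,n}+k|y-y_i|+k|z-z_i|\}.
\]
The $n$-th penalized BSDE on $[s,\tau]$ is
\begin{align}\label{pen}
Y_r=Y_\tau+\int_r^\tau g_n(u,X_u,Y_u,Z_u)du-\int_r^\tau Z_udW_u-\int_r^\tau\!\!\int_EV_u(e)\mu(du,de)-(A_\tau-A_r),
\end{align}
where $A_r=n\int_s^r\!\int_E(V_u(e)+\chi(u,X_u,e))^-\lambda(de)du$. We use two sets of known results.

\textbf{(J)} For $Y_\tau=\zeta\in L^2(\mathcal F_\tau)$, equation \eqref{pen} has a unique solution $Y_r=\mcE^n_{r,\tau}[\zeta]$, which obeys the usual $L^2$ estimates \cite{BBP}. After compensating $\mu$, the difference quotients of the driver in $V$ lie in $[-1,n-1]$. The comparison theorem \cite[Theorem 4.2]{QS} therefore applies, and its linearization proof allows an additional monotone process in the equation. In particular, $\mcE^n[\zeta]$ is non-increasing in $n$.

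\textbf{(R)} Let $G$ be continuous and Lipschitz in $(y,z)$, with $G(\cdot,0,0)$ of polynomial growth. Let $\check X$ be the diffusion with generator $\mcL$ started at $(t,x)$. By \cite[Sections 3--5 and 8]{EK}, the Brownian reflected BSDE with driver $G$, barrier $h(\cdot,\check X)$ and terminal value $\psi(\check X_T)$ has a unique solution. It obeys the usual $L^2$ stability and comparison estimates. Moreover $\check Y=u(\cdot,\check X)$, where $u$ is a continuous viscosity solution of $\min\{u-h,F_G[u]\}=0$, $u(T,\cdot)=\psi$, of polynomial growth. The inequalities extend to $t=0$ by adding $\pm\eps/t$ to test functions.

Put $\mcK v(p)=\int_E(v(p)-v(p^e)-\chi(p,e))^+\lambda(de)$ and $C_0=c_\Lambda+k+kc_\Lambda$.
\begin{prop}\label{vn}
There is a non-increasing sequence $(v_n)_{n\ge1}$ in $\Pi_c$ with the following properties.
\begin{enumerate}[a)]
\item $v_n(T,\cdot)=\psi$, and $\min\{v_n-h,F_{g_n}[v_n]+n\mcK v_n\}=0$ on $Q_0$ in the viscosity sense.
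\item $h\le v_n\le b(t)\omega$ whenever $b(T)\ge\|h\|\vee\|\psi\|$ and $-b'\ge C_0b+\ell$.
\item $v_n(s,X_s)\ge\mcE^n_{s,\tau}[\Psi_\tau]$ for $\tau\in\mcT_s$. If $\tau_n=\inf\{r\ge s:v_n(r,X_r)=h(r,X_r)\}\wedge T$, then $v_n(r,X_r)=\mcE^n_{r,\tau_n}[\Psi_{\tau_n}]$ on $[s,\tau_n]$.
\end{enumerate}
\end{prop}
\begin{proof}
For large $q$, equip the continuous functions of growth $\langle x\rangle^q$ with the norm $\sup e^{\beta t}|\varphi|/\langle x\rangle^q$. Map $\varphi$ to the function $u$ given by (R) for $G=g_n-n\mcK\varphi$. Since $\langle x+\gamma\rangle\le C\langle x\rangle$, the stability estimate shows that this map has Lipschitz constant at most $C_n\beta^{-1/2}$. For large $\beta$ it has a fixed point $v_n$, which satisfies a).

We have $\mcL\omega\le c_\Lambda\omega$ and $|\sigma^\top\nabla\omega|\le c_\Lambda\omega$, so $F_{g_n}[b\omega]\ge0$. By It\^o's formula, $b\omega(\check X)$ is a supersolution of the BSDE in (R) that lies above the barrier and the terminal value. This gives b).

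For c), put $Y_r=v_n(r,X_r)$ and $V_r(e)=v_n((r,X_{r-})^e)-v_n(r,X_{r-})$. The identity $\check Y=v_n(\cdot,\check X)$ persists when the diffusion starts at a stopping time from a point with moments of all orders. This follows by approximating the initial data by finitely valued ones and using stability and the continuity of $v_n$. Between consecutive jump times $\eta_j<\eta_{j+1}$ of $\mu$, with $\eta_0=t$, the process $X$ is such a diffusion. At the atoms of $\mu$, the process $Y$ jumps by $V$.

Pasting gives \eqref{pen} on $[t,T]$ with an additional term $K^+_T-K^+_r$ on the right. Here $K^+$ is continuous and increases only when $Y=h(\cdot,X)$. We have
\[
\E\int_t^T|Z_r|^2dr\le C_n\sum_j\E\big[1_{\{\eta_j<T\}}\langle X_{\eta_j}\rangle^{2q}\big]<\infty,
\]
and then $K^+_T\in L^2$ by the equation. Now c) follows from (J), since $Y\ge\Psi$, $Y_{\tau_n}=\Psi_{\tau_n}$ and $K^+$ is constant on $[s,\tau_n]$. Finally, c) with $s=t$ shows that $v_n$ is non-increasing in $n$.
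\end{proof}

\subsection{Preliminary estimates}
We need the following version of the monotone limit theorem of \cite{Peng,KMPZ}.
\begin{lem}\label{mono}
Let $(Y^n,Z^n,V^n,A^n)$ solve \eqref{pen} on $[s,\tau]$. Suppose that $Y^n\downarrow Y$ and $Y^*:=\sup_{n,r}|Y^n_r|\in L^2$. Then $Y$ is the first component of a solution of \eqref{bsde} with terminal value $Y_\tau$.
\end{lem}
\begin{proof}
Let $N_n=\E\int_s^\tau(|Z^n|^2+\int_E|V^n|^2d\lambda)dr$. The equation gives $\E|A^n_\tau|^2\le C(1+N_n)$, and It\^o's formula for $|Y^n|^2$ gives
\[
N_n\le C+C\sqrt{N_n}+2\E[Y^*A^n_\tau].
\]
So $N_n$ and $\E|A^n_\tau|^2$ are bounded.

At an atom of $\mu$ we have $V^n=Y^n_r-Y^n_{r-}$, and both terms are monotone in $n$ and bounded by $Y^*$. By dominated convergence, $\E\iint|V^n-V^j|\,d\lambda\,dr=\E\iint|V^n-V^j|\,d\mu\to0$.

Next apply It\^o's formula to $\delta(\delta^2+|Y^n-Y^j|^2)^{1/2}$. The function of $Y^n-Y^j$ used here is convex and $\delta$-Lipschitz, with second derivative at least $2^{-3/2}$ on $[-\delta,\delta]$. The finite variation parts, jumps included, have bounded expected variation. Hence
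\[
\E\int_s^\tau1_{\{|Y^n-Y^j|\le\delta\}}|Z^n-Z^j|^2dr\le C\delta.
\]
Thus $(Z^n)$ is Cauchy in measure. Being bounded in $L^2$, it converges in every $L^q$ with $q<2$. The limits $Z$ and $V$ are square integrable by Fatou's lemma.

Along a subsequence, the three integrals in \eqref{pen} now converge a.s., uniformly in $r$, to those in \eqref{bsde}. So $A^n$ converges pointwise to a predictable, non-decreasing, square integrable process $K$. Since $Y-K$ is c\`adl\`ag, $Y_{r+}\ge Y_r$. Since $Y$ is a decreasing limit of right-continuous processes, $Y_{r+}\le Y_r$. Thus $Y$ and $K$ are c\`adl\`ag. The constraint follows from $\E A^n_\tau/n\to0$.
\end{proof}

\section{The local setting}\label{loc}
Fix a u.s.c.\ local driver $g$ and let $v^0=\inf_nv_n$. Define $S[g]=v^0$ on $Q_0$ and $S[g](T,\cdot)=\hat\psi$.

\begin{thm}\label{local}
The function $S[g]$ is the largest $g$-subsolution, and $S[g]_*$ is a $g_*$-supersolution. Moreover, let $g'$ be a u.s.c.\ local driver with $g'\le g+m(t)\omega$, where $m\ge0$ is continuous. Then every $g'$-subsolution $u$ satisfies
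\begin{align}\label{stab}
u(t,x)\le S[g](t,x)+C\omega(x)\int_t^Tm(r)dr,
\end{align}
where $C$ depends on $g$ only through an upper bound for $\|g\|$.
\end{thm}
\begin{proof}
Write $v=S[g]$.

\emph{Subsolution property.} Let $\varphi$ touch $v^0$ from above at $p\in Q_0$, where $v^0(p)>h(p)$. We may assume that the contact is strict. Then $v_n-\varphi$ has local maxima at points $p_n\to p$ with $v_n(p_n)\to v^0(p)$. Let $\varphi_n=\varphi+v_n(p_n)-\varphi(p_n)$. For fixed $j$ and large $n$, Proposition~\ref{vn}.a) and monotonicity give
\[
F_{g_j}[\varphi_n](p_n)+n\int_E\big(v_n(p_n)-v_j(p_n^e)-\chi(p_n,e)\big)^+\lambda(de)\le0.
\]
Letting $n\to\infty$ yields $F_{g_j}[\varphi](p)\le0$ and $\int_E(v^0(p)-v_j(p^e)-\chi(p,e))^+\lambda(de)=0$. By continuity and full support, the latter means $v^0(p)\le\mcM v_j(p)$. Letting $j\to\infty$ proves the subsolution inequalities on $Q_0$.

The function $\xi(x)=\limsup_{Q_0\ni p\to(T,x)}v^0(p)$ satisfies $\xi\le v_1(T,\cdot)=\psi$ and inherits $\xi\le h\vee\mcM\xi$. By \eqref{face}, $\xi\le\hat\psi$. So $v$ is u.s.c.\ on $Q$ and is a $g$-subsolution.

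\emph{Maximality.} Apply Proposition~\ref{comp}.b) to $u$ and $w=v_n$, with drivers $g'$ and $g_n$, and let $n\to\infty$. This proves \eqref{stab} on $Q_0$, and \eqref{face} proves it at $T$. The constant is uniform in $n$ by Proposition~\ref{vn}.b). Taking $m=0$ shows that $v$ is the largest subsolution. In particular $v$ does not depend on the choice of $(g_n)$, so we may take $\ell=\|g\|$ to get the stated dependence of $C$.

\emph{Supersolution property.} Clearly $v_*\ge h$. Suppose that the remaining condition fails at $p_0=(t_0,x_0)$, so that $v_*(p_0)<\mcM v_*(p_0)$. We construct a compact neighbourhood $N$ of $p_0$ in $Q$ and a $C^{1,2}$ function $\tilde\varphi$ such that
\begin{itemize}
\item $\tilde\varphi(p_0)>v_*(p_0)$, and $\tilde\varphi<v$ near the relative boundary of $N$;
\item $\tilde\varphi<\mcM v_*$ and $F_g[\tilde\varphi]<0$ on $N$, and $\tilde\varphi\le\psi$ on $N\cap\{t=T\}$.
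\end{itemize}
If $t_0<T$, some $\varphi$ touches $v_*$ from below at $p_0$ with $F_{g_*}[\varphi](p_0)<0$. By semicontinuity, $\tilde\varphi=\varphi+\delta-|p-p_0|^4$ works if first $N$ and then $\delta>0$ are small.

If $t_0=T$, then $v_*(p_0)<\psi(x_0)$. Choose $\delta>0$ and $\varrho<1/(2k)$ such that $v_*(p_0)+\delta<\psi\wedge\mcM v_*$ on $N=[T-\varrho,T]\times\bar B_\varrho(x_0)$. Put
\[
\tilde\varphi=v_*(p_0)+\delta-L|x-x_0|^2-L'(T-t).
\]
Then $F_g[\tilde\varphi]\le C_L-L'(1-k\varrho)$ on $N$, so it suffices to take first $L$ and then $L'$ large.

Let $U=v\vee\tilde\varphi$ on $N$ and $U=v$ elsewhere. Then $U$ is u.s.c.\ and $\mcM U\ge\mcM v$. A function touching $U$ from above touches $v$ or $\tilde\varphi$ from above. Hence $U$ is a $g$-subsolution. It exceeds $v$ at some points near $p_0$, which contradicts maximality.
\end{proof}

\begin{prop}\label{rep}
If \eqref{bsde} has a solution, then it has a maximal one. The function $v=S[g]$ satisfies \eqref{stop}, and the supremum is attained at $\hat\tau=\inf\{r\in[s,T):v(r,X_r)=h(r,X_r)\}\wedge T$.
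\end{prop}
\begin{proof}
The penalty vanishes on a solution $Y$ of \eqref{bsde}, and $g\le g_n$. So (J) gives $Y\le\mcE^n_{\cdot,\tau}[\Psi_\tau]$. By Lemma~\ref{mono}, the decreasing limit of the right-hand side is a solution, and it is maximal. Proposition~\ref{vn}.c) then gives $Y^\tau_s\le v(s,X_s)$.

The times $\tau_n$ of that proposition decrease to a stopping time $\tau^*$. If $\tau^*=T$, then all $\tau_n$ equal $T$. Since $\Psi$ is right-continuous on $[s,T)$, it follows that $\Psi_{\tau_n}\to\Psi_{\tau^*}$ in $L^2$. By (J),
\[
\Psi_{\tau^*}\le v_n(\tau^*,X_{\tau^*})=\mcE^n_{\tau^*,\tau_n}[\Psi_{\tau_n}]\le\mcE^1_{\tau^*,\tau_n}[\Psi_{\tau_n}]\longrightarrow\Psi_{\tau^*}\quad\text{in }L^2.
\]
Each $v_n(\cdot,X)$ solves \eqref{pen} on $[s,\tau^*]$. By Lemma~\ref{mono}, $v^0(\cdot,X)$ solves \eqref{bsde} with $\tau=\tau^*$. Now $\hat\tau\le\tau^*$, and right-continuity gives $v^0(\hat\tau,X_{\hat\tau})=\Psi_{\hat\tau}$. The restriction to $[s,\hat\tau]$ is thus a solution with $\tau=\hat\tau$, and $Y^{\hat\tau}_s\ge v(s,X_s)$.
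\end{proof}

\section{The general setting}\label{gen}
\begin{thm}\label{main}
Let Assumption~\ref{ass} hold.
\begin{enumerate}[i)]
\item There is exactly one $v\in\Pi$ with $v(T,\cdot)=\hat\psi$ that solves the stopping problem. It is u.s.c., it is the largest $\overline f[v]$-subsolution, and it is a viscosity solution of \eqref{pde}. The first time at which $v(\cdot,X)$ meets $h(\cdot,X)$, capped at $T$, is optimal.
\item The function $v$ is the only viscosity solution of \eqref{pde} in $\Pi$ if and only if $v\le h_\infty$ on $Q$. In that case $v$ is continuous.
\end{enumerate}
\end{thm}
\begin{proof}
\emph{Step 1: proof of i).} Put $\Phi(v)=S[\overline f[v]]$. By Proposition~\ref{rep}, the solutions in i) are exactly the fixed points of $\Phi$. For $B\ge\|h\|\vee\|\psi\|\vee\|f[0]\|$, let
\[
b(t)=Be^{(C_0+k+1)(T-t)},\qquad D_B=\{v\in\Pi:|v|\le b\omega\}.
\]
For $v\in D_B$, Lemma~\ref{relax} gives $|\overline f[v](\cdot,0,0)|\le(1+k)b\omega$. Proposition~\ref{vn}.b) with $\ell=(1+k)b$ then shows that $\Phi(v)\in D_B$.

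For $v,v'\in D_B$, apply \eqref{stab} in both directions with $m(t)=k\|v-v'\|_\beta e^{-\beta t}$. This gives
\[
\|\Phi(v)-\Phi(v')\|_\beta\le Ck\beta^{-1}\|v-v'\|_\beta,
\]
where $C$ depends on $B$ but not on $\beta$. So $\Phi$ has exactly one fixed point in each complete set $D_B$. These sets increase to $\Pi$, so the fixed point is unique in $\Pi$. The remaining claims follow from Theorem~\ref{local} and Proposition~\ref{rep}, because $(\overline f[v])_*\ge\underline f[v]$.

\emph{Step 2: if $v\le h_\infty$, then $v$ is continuous.} Let $N=\|v-v_*\|_\beta$. The u.s.c.\ function $v-Ne^{-\beta t}\omega$ lies below the l.s.c.\ function $v_*$. By Hahn's insertion theorem there is a continuous $\varphi$ between them. Then $|v-\varphi|\le Ne^{-\beta t}\omega$, and Lemma~\ref{relax} gives
\[
\overline f[v]\le f[\varphi]+kNe^{-\beta t}\omega\le\underline f[v]+2kNe^{-\beta t}\omega.
\]
Proposition~\ref{comp}.a), applied to $v$ and $v_*$, yields $N\le2CkN/\beta$ with $C$ independent of $\beta$. Hence $N=0$.

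\emph{Step 3: if $v\le h_\infty$, then uniqueness holds.} Let $w\in\Pi$ be a viscosity solution and $N=\|w-v\|_\beta$. Both $\overline f[w]$ and $\underline f[w]$ are within $kNe^{-\beta t}\omega$ of $f[v]$. Proposition~\ref{comp}.a) and \eqref{stab} give, respectively,
\[
v\le w_*+CkN\beta^{-1}e^{-\beta t}\omega,\qquad w^*\le v+CkN\beta^{-1}e^{-\beta t}\omega.
\]
Taking $\beta$ large gives $N=0$.

\emph{Step 4: necessity.} Suppose that $v(t_0,x_0)>h_\infty(t_0,x_0)$. Let $H=h_\infty$ on $\{t=t_0\}$ and $H=+\infty$ elsewhere. Then $H$ is l.s.c.\ and $H=h\vee\mcM H$. Put $w=v\wedge H$, so that $h\le w\le v$, $w\ne v$ and $w_*=v_*\wedge H$. We show that $w$ is a viscosity solution.

First, $w^*=v$ on $Q_0$. Otherwise there is a point $p=(t_0,\bar x)\in Q_0$ with $h(p)\le w^*(p)<v(p)$. For some $\delta>0$ we then have $v\le v(p)-\delta$ at nearby points with $t\ne t_0$. For large $j$, the function $v(t_0,x)-j|x-\bar x|^2$ has a local maximum at a point $x_j$ near $\bar x$ with $v(t_0,x_j)\ge v(p)$. Up to a constant, $j|x-\bar x|^2-L(t-t_0)$ touches $v$ from above at $(t_0,x_j)$ for every $L$. Since $v>h$ there, the subsolution inequality fails for large $L$, a contradiction.

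Every interval enclosing $w$ therefore encloses $v$. Hence $\overline f[w]\ge\overline f[v]$ and $\underline f[w]\le\underline f[v]$. Since $\mcM w=\mcM v\wedge\mcM H$, we have $w\le h\vee\mcM w$, and this passes to $w^*$. Also $w^*(T,\cdot)\le\psi$. Thus $w^*$ is an $\overline f[w]$-subsolution.

Finally, suppose that $w_*(p)<\mcM w_*(p)$. Then $w_*(p)<\mcM H(p)\le H(p)$, so $w_*(p)=v_*(p)<\mcM v_*(p)$. A function touching $w_*$ from below at $p$ also touches $v_*$ from below. So $w_*$ inherits the supersolution inequality at $p$ from $v_*$, also when $p$ lies on $\{t=T\}$.
\end{proof}

\begin{cor}\label{cor}
\begin{enumerate}[i)]
\item If no chain has a bounded cost sequence $(c_n)$, then \eqref{pde} has exactly one viscosity solution in $\Pi$. It is continuous and is given by \eqref{stop}.
\item If $\chi\ge0$, then \eqref{pde} has exactly one viscosity solution in $\Pi$ for every admissible pair $(f,\psi)$ if and only if there is no free chain.
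\end{enumerate}
\end{cor}
\begin{proof}
i) Suppose that $v(p)>h_\infty(p)$, and take a chain attaining $h_\infty(p)$. Then $c_n+h(p_n)<v(p)$ for all $n$. We claim that $v(p)\le c_n+v(p_n)$ for all $n$. This is clear for $n=0$. If it holds for $n$, then $v(p_n)>h(p_n)$, so $v(p_n)\le\chi(p_n,e_n)+v(p_{n+1})$, and it holds for $n+1$.

Writing $p_n=(t,x_n)$, the two inequalities give $|c_n|\le C\omega(x_n)$. By \eqref{lyap},
\[
\Lambda(x_n)\le\Lambda(x_0)+\kappa c_n\le C\Lambda(x_n)^\alpha.
\]
So $(x_n)$ and $(c_n)$ are bounded, contrary to the hypothesis. Hence $v\le h_\infty$, and Theorem~\ref{main} applies.

ii) If a chain has bounded costs, then its positions are bounded by \eqref{lyap}, and $\chi(p_j,e_j)\to0$. By compactness, a subsequence of its shifts converges to a free chain. So the absence of free chains implies the hypothesis of i).

Conversely, a free chain from $p$ has bounded positions, so $h_\infty(p)<\infty$. Choose a constant $b>h_\infty(p)$, and take $f=0$ and $\psi=b\vee h(T,\cdot)$. The constant $b$ is a subsolution, so $v(p)\ge b>h_\infty(p)$ and uniqueness fails.
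\end{proof}

Condition (P1) excludes free chains, since their positions are bounded and so nearly repeat. Together with Remark~\ref{cover}, Corollary~\ref{cor} therefore contains Theorem 4.5 of \cite{P}.

In the examples below, $d=1$, $a=\sigma=0$ and $E$ is a single point.

\begin{ex}[The exponent $\alpha=1$ is not admissible]\label{sharp}
Let $c(t)=1/(T-t)$, with $c(T)=\infty$, and
\[
f=0,\quad\gamma=1,\quad\chi=1+\min\{1,|x-c(t)|\},\quad\psi=-x,\quad h=-x-1.
\]
Assumption~\ref{ass} holds with $\Lambda=\langle x\rangle$ and $\kappa=1$, except that $\alpha=1$. All hypotheses of \cite{P} hold as well, except the inequality in (P3). Moreover $\chi\ge1$ and $h_\infty\equiv\infty$. Nevertheless, both $-x$ and
\[
w=-x-1+\min\{1,(c(t)-x)^+\}
\]
are continuous solutions with terminal value $\psi$. For $-x$ this is immediate. For $w$ we have $w\ge h$ and
\[
\mcM w=-x-1+\min\{1,(c(t)-x-1)^+\}+\min\{1,|x-c(t)|\}\ge w,
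\]
with equality on the strip $c(t)-1\le x\le c(t)$. Also $w$ is non-decreasing in $t$, and locally constant in $t$ off the strip. So $w$ is a solution.
\end{ex}

\begin{ex}[The solution in Theorem~\ref{main}.i) can be discontinuous]
Let $x+\gamma=\min\{2|x|,1\}$, $\chi=\psi=0$, $h=-T-1$ and $f=-\min\{|x|,1\}$. The function $-(T-t)1_{\{x\ne0\}}$ is a subsolution. By Proposition~\ref{comp}.b), every subsolution $u$ lies below $(T-t)f$. Iterating $u\le h\vee\mcM u$ then gives $u\le-(T-t)$ for $x\ne0$. Hence $v=-(T-t)1_{\{x\ne0\}}$.
\end{ex}

\begin{rem}
The equivalences in Theorem~\ref{main} and Corollary~\ref{cor} refer to $\Pi$, which contains discontinuous functions. The second solution built in Step 4 differs from $v$ at a single time. For uniqueness among continuous functions, the condition $v\le h_\infty$ is sufficient but not necessary. To see this, take $f=\psi=\gamma=0$ and $h=-1$. If $\chi=|t-T/2|$, the condition fails at $t=T/2$, yet $0$ is the only continuous solution. If instead $\chi=0$, every continuous non-decreasing function of $t$ with values in $[-1,0]$ is a solution. We do not give an exact criterion for the continuous class.
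\end{rem}

\appendix
\section{Comparison of viscosity solutions in the local framework}
The first lemma is a strict comparison principle that needs no modulus of continuity for the drivers.

\begin{lem}\label{strict}
Let $g_1\le g_3$ be local drivers, u.s.c.\ and l.s.c.\ respectively. Let $u\le w$ be locally bounded, u.s.c.\ and l.s.c.\ respectively, with $u(p)=w(p)=y_0$ for some $p\in Q_0$. There is no $\delta>0$ such that both of the following hold:
\begin{itemize}
\item $F_{g_1}[u]\le0$ at all $q$ with $|q-p|+|u(q)-y_0|<\delta$;
\item $F_{g_3}[w]\ge\delta$ at all $q$ with $|q-p|+|w(q)-y_0|<\delta$.
\end{itemize}
\end{lem}
\begin{proof}
Suppose that there is such a $\delta$. Adding $|q-p|^4$ to $w$ and decreasing $\delta$, we may assume that $u<w$ off $p$. Fix a compact neighbourhood $N\subset Q_0$ of $p$, and let $U=u+\frac\eps2(u-y_0)^2$, where $\eps|u-y_0|\le1/2$ on $N$.

A test function for $U$ has the form $\tilde\varphi=\varphi+\frac\eps2(\varphi-y_0)^2$, where $\varphi$ is a test function for $u$. Put $z=\sigma^\top\nabla\varphi$ and $\tilde z=\sigma^\top\nabla\tilde\varphi$. Where $F_{g_1}[u]\le0$, the chain rule gives
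\begin{align}\label{quad}
F_{g_1}[\tilde\varphi]\le C\eps(1+|z|)-\tfrac\eps2|z|^2\le C'\eps-\tfrac\eps9|\tilde z|^2.
\end{align}
At the maximum points of $U-w$ on $N$ we have $0\le U-w\le C\eps$. As $\eps\to0$, these points therefore tend to $p$, and the values of $u$ and $w$ there tend to $y_0$. Fix $\eps$ so small that $C'\eps<\delta/4$ and $k\max_N(U-w)<\delta/4$. We also require that these points lie in the relative interior of $N$ and meet both proximity conditions in the statement.

Maximize $U(t,x)-w(s,x')-\frac j2|x-x'|^2-\frac l2|t-s|^2$ on $N\times N$. Let $l\to\infty$ and then $j\to\infty$. Along subsequences, both points tend to a maximum point $\hat q$ of $U-w$, the values of $U$ and $w$ tend to their values at $\hat q$, and $j|x-x'|^2\to0$. Put $\pi=j(x-x')$, $z_1=\sigma(t,x)^\top\pi$ and $z_2=\sigma(s,x')^\top\pi$. The theorem on sums \cite[Theorem 3.2]{CIL}, applied in the space-time variables, and \eqref{quad} give
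\begin{align*}
\tfrac34\delta+\tfrac\eps9|z_1|^2\le{}&(a(t,x)-a(s,x'))\cdot\pi+\tfrac{3j}2|\sigma(t,x)-\sigma(s,x')|^2\\
&+g_1(t,x,U(t,x),z_1)-g_3(s,x',w(s,x'),z_2).
\end{align*}
The first two terms on the right, and $|z_1-z_2|$, vanish in the iterated limit. So along a diagonal sequence,
\[
\tfrac12\delta+\tfrac\eps9|z_1|^2\le g_1(t,x,U(t,x),z_1)-g_3(s,x',U(t,x),z_1)+o(1).
\]
The right-hand side is at most $C(1+|z_1|)$, so we may assume that $z_1$ converges. By semicontinuity and $g_1\le g_3$, the upper limit of the right-hand side is then at most $0$. This is a contradiction.
\end{proof}

\begin{prop}\label{comp}
Let $g_1$ and $g_2$ be local drivers, u.s.c.\ and l.s.c.\ respectively, with $g_1\le g_2+m(t)\omega$ for a continuous $m\ge0$. Let $u$ be a $g_1$-subsolution. Assume one of the following:
\begin{enumerate}[a)]
\item $w$ is a $g_2$-supersolution, and $u\le h_\infty$ on $Q$;
\item $w\in\Pi_c$, $w\ge h$, $w(T,\cdot)\ge\psi$, and $F_{g_2}[w]\ge-n\mcK w$ on $Q_0$ for some $n\ge0$.
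\end{enumerate}
Then $u\le w+C\omega\int_t^Tm(s)ds$. Apart from the constants in Assumption~\ref{ass} and $T$, the constant $C$ depends only on an upper bound $B$ for $\|w\|$ and $\|g_2\|$.
\end{prop}
\begin{proof}
Since $\alpha<1$, there is an $A\ge0$ with $\kappa B\omega\le A+\Lambda/2$. Put $r=A+\Lambda+\kappa w$, so that $\Lambda/2\le r\le(2A+2)\Lambda$. Let
\[
\alpha'=\frac{1+\alpha}2,\qquad C_1=2(1+k)(c_\Lambda+\kappa B),\qquad C_2=k+C_1+\frac{2k^2}{1-\alpha'}.
\]
For $\theta\ge0$ define
\[
\Theta(t,\rho)=\eps(t)\rho^\alpha+\theta e^{-(C_2+1)t}\rho^{\alpha'},\qquad\eps(t)=2\int_t^Te^{C_2(s-t)}m(s)ds,\qquad w_\theta=w+\Theta(t,r).
\]
The function $w_\theta$ is l.s.c. It suffices to prove that $u\le w_0$.

\emph{Step 1: the differential inequality.} Put $g_3=g_2+m\omega$. We claim that, at any point of $Q_0$ and for any number $P$,
\begin{align}\label{gain}
F_{g_2}[w]\ge-P\quad\Longrightarrow\quad F_{g_3}[w_\theta]\ge\tfrac\theta2e^{-(C_2+1)T}-(1+\kappa\Theta_\rho)P.
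\end{align}
The map $y\mapsto y+\Theta(t,A+\Lambda(x)+\kappa y)$ has derivative at least $1$. By the implicit function theorem, a function touching $w_\theta$ from below is locally of the form $\tilde\varphi=\varphi+\Theta(t,A+\Lambda+\kappa\varphi)$, where $\varphi$ touches $w$ from below. At the contact point put $z=\sigma^\top\nabla\varphi$ and $\zeta=\sigma^\top\nabla\Lambda+\kappa z$. Then $\sigma^\top\nabla\tilde\varphi=z+\Theta_\rho\zeta$ and
\[
-\tilde\varphi_t-\mcL\tilde\varphi=(1+\kappa\Theta_\rho)(-\varphi_t-\mcL\varphi)-\Theta_t-\Theta_\rho\mcL\Lambda-\tfrac12\Theta_{\rho\rho}|\zeta|^2.
\]
We have $-\varphi_t-\mcL\varphi\ge g_2(\cdot,w,z)-P$. The Lipschitz condition and $\kappa|z|\le|\zeta|+c_\Lambda\Lambda$ give
\begin{align*}
g_2(\cdot,w,z)&\ge g_2(\cdot,\tilde\varphi,\sigma^\top\nabla\tilde\varphi)-k\Theta-k\Theta_\rho|\zeta|,\\
\kappa g_2(\cdot,w,z)&\ge-\kappa(1+k)B\Lambda-kc_\Lambda\Lambda-k|\zeta|.
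\end{align*}
Consequently
\[
F_{g_2}[\tilde\varphi]+(1+\kappa\Theta_\rho)P\ge-\Theta_t-k\Theta-C_1r\Theta_\rho-2k\Theta_\rho|\zeta|-\tfrac12\Theta_{\rho\rho}|\zeta|^2.
\]
For $\nu\in\{\alpha,\alpha'\}$, completing the square gives
\[
-2k\nu r^{\nu-1}|\zeta|+\tfrac12\nu(1-\nu)r^{\nu-2}|\zeta|^2\ge-\frac{2k^2\nu}{1-\nu}r^\nu.
\]
The right-hand side of the preceding inequality is therefore at least
\[
-\Theta_t-C_2\Theta=2mr^\alpha+\theta e^{-(C_2+1)t}r^{\alpha'}.
\]
Since $r\ge\Lambda/2$, this proves \eqref{gain}.

\emph{Step 2: the contact set.} Suppose that $u>w_0$ somewhere, and let $\theta$ be the supremum of those $\theta'$ for which $u>w_{\theta'}$ somewhere. Since $u-w\le C\omega$ and $\omega/r^{\alpha'}\to0$ at infinity, we have $0<\theta<\infty$. For the same reason, the non-empty nested sets $\{u\ge w_{\theta'}\}$, $0<\theta'<\theta$, are compact. Hence $u\le w_\theta$, and $\mathcal C=\{u=w_\theta\}$ is non-empty. On $\mathcal C$ we have $u>w\ge h$, and so $u\le\mcM u$.

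Let $p\in\mathcal C$, and suppose that $w(p)\ge w(p^e)+\chi(p,e)$ for some $e$. Then \eqref{lyap} gives $r(p)\ge r(p^e)$. Therefore
\[
u(p)=w_\theta(p)\ge w_\theta(p^e)+\chi(p,e)\ge u(p^e)+\chi(p,e)\ge u(p).
\]
Equality holds throughout, so
\begin{align}\label{move}
p^e\in\mathcal C\quad\text{and}\quad w(p)=w(p^e)+\chi(p,e).
\end{align}

In case a), there is a $p\in\mathcal C$ with $w(p)<\mcM w(p)$. Otherwise \eqref{move} could be iterated from any $p\in\mathcal C$. This would give a chain with $w(p)=c_j+w(p_j)\ge c_j+h(p_j)$ for all $j$, and then $u(p)>w(p)\ge h_\infty(p)$, contrary to the hypothesis.

In case b), take any $p\in\mathcal C$. By \eqref{move}, $\mcK w(p)=0$.

In both cases $p\in Q_0$, since otherwise $u(p)\le\psi\le w(p)$.

\emph{Step 3: conclusion.} If $q$ is close to $p$ and $u(q)$ is close to $u(p)$, then $u(q)>h(q)$, so $F_{g_1}[u]\le0$ at $q$.

If $q$ is close to $p$ and $w_\theta(q)$ is close to $w_\theta(p)$, then $w(q)$ is close to $w(p)$. In case a), lower semicontinuity of $\mcM w$ gives $w(q)<\mcM w(q)$, and \eqref{gain} applies with $P=0$. In case b), it applies with $P=n\mcK w(q)$, which tends to $0$ as $q\to p$. In both cases $F_{g_3}[w_\theta]\ge\frac\theta4e^{-(C_2+1)T}$ at all such $q$. This contradicts Lemma~\ref{strict}.
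\end{proof}

\end{document}
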